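\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Wi}{W_\hbar}
\newcommand{\Hu}{\widetilde W_\hbar}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}

\title[Semiclassical evolution through pure states]{Low regularity semiclassical evolution\\ through pure states}
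\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the semiclassical estimates of Golse and Paul for the von Neumann equation with a $C^{1,1}$ potential, under each of their three hypotheses on the square root of the initial density matrix. The state is written as an average of pure states, and for each of these the product coupling is good enough. The argument needs no theorem of optimal transport, no stationary phase and no moment assumption on the state. It is uniform in the number of particles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

For small $\hbar$, the quantum evolution generated by $H=-\frac{\hbar^2}2\Delta+V$ on $L^2(\bR^d)$ is expected to follow the flow $\Phi^t$ of the classical Hamiltonian $\frac12|\xi|^2+V(x)$. There are two traditional ways to make this precise.
\begin{itemize}
\item Compactness arguments for Wigner functions accept very general initial data, but give no rate \cite{LP}.
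\item Approximate solutions give rates, but for data of a prescribed form, and usually at the cost of a number of derivatives that grows with $d$.
\end{itemize}

A third way, which started with \cite{GMP}, uses optimal transport. In \cite{GP17}, Golse and Paul attached a transport cost $E_\hbar(\rho,R)$ to a probability density $\rho$ and a density matrix $R$. They showed that it grows at most exponentially in time when $\nabla V$ is Lipschitz, and that it controls the Wasserstein distance from $\rho$ to the Husimi function $\Hu[R]$. In \cite{GP} they went on to prove
\begin{equation}\label{aim}
\MKd\big(\Hu[R(t)],\Hu[R^{in}]\circ\Phi^{-t}\big)\le De^{\lambda|t|}\eta(\hbar),
\end{equation}
and the same bound for $E_\hbar$, with an explicit $\eta(\hbar)\to0$. They assume one of three conditions on $A=\sqrt{R^{in}}$. The first concerns its Wigner function, the second its matrix in the Hermite basis, and the third compares it with a T\"oplitz operator. Their proof is a chain. Stationary phase reduces the first condition to the second. Spectral estimates for radial T\"oplitz operators reduce the second to the third. The third is handled by a triangle inequality for $E_\hbar$, which rests on Brenier's theorem.

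The closest later work, and the shortest route to \eqref{aim} that we know of, is due to Lafleche. For states with finite second moments, he proved \cite[Theorem 1.1]{L}
\begin{equation}\label{laf}
2E_\hbar(\Hu[R^{in}],R^{in})^2\le d\hbar+\|[y,A]\|_2^2+\|[\hbar\nabla_y,A]\|_2^2,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm (see \cite{DPT} for a related identity). To pass from \eqref{laf} to \eqref{aim}, one still needs the propagation theorem for operator-valued couplings and the duality bound for Husimi functions \cite[Theorems 2.4 and 2.7]{GP17}. These are also stated with finite second moments, which the hypotheses of \cite{GP} do not provide (Remark \ref{moments}). Moreover, the third hypothesis is not expressed in terms of the commutators in \eqref{laf}.

Cotler and Hern\'andez \cite{CH} obtained \eqref{aim} with $\eta=\sqrt\hbar$ for arbitrary states. Their theorem requires a smooth Hamiltonian, has an exponent that depends on the dimension, and does not bound $E_\hbar$.

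The aims of this paper are:
\begin{enumerate}
\item to prove the three theorems of \cite{GP} without using any property of $E_\hbar$ or $\MKd$ other than its definition;
\item to treat each hypothesis directly, in a few lines, instead of reducing it to the next;
\item to do so without moment assumptions on the state.
\end{enumerate}

The method is as follows. The spread of a wave function around a classical trajectory grows at most exponentially. Hence \eqref{aim} holds for a localized pure state, with the product coupling. Couplings can be averaged, so it remains to write $R^{in}$ as an average of localized pure states. We use states of the form $B|z\ra$, where $B$ is bounded and $|z\ra$ is a coherent state. Since $|z\ra$ is an eigenvector of $a=y+\hbar\nabla_y$, their localization is measured by
\begin{equation}\label{key}
(a-z)B|z\ra=[a,B]\,|z\ra .
\end{equation}

Several ingredients come from earlier work. The choice $B=A$, and the use of Hilbert--Schmidt commutators, should be credited to \cite{L}. The choice of $B$ in Section \ref{sec3}, and the commutation performed there, come from \cite[Section 5]{GP}. Lemma \ref{prop} is the pure state form of the Gronwall estimate of \cite{GP17}. For $C^2$ potentials it is \cite[Proposition 1.4]{CH}, which is averaged there over mixtures of coherent states; we prove it by time splitting, as in \cite{GJP}. A variance bound for $E_\hbar$ on pure states is Proposition 9.1 of the journal version of \cite{GP}, as quoted in \cite{L}. Our contribution is the reduction of all three theorems to product couplings (Proposition \ref{master}), together with the use of \eqref{key}, which avoids expanding the cost into moments that may be infinite.

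The results are stated in Section \ref{mainr}. Section \ref{semicw} contains all the dynamics and all the transport. Section \ref{proofs} deduces the results from a static estimate, whose three items are proved in Sections \ref{sec3}, \ref{sec2} and \ref{sec1}. Section \ref{npart} treats $N$ particles, and Appendix \ref{weak} the weak distances. Unless otherwise stated, references to \cite{GP} follow the numbering of the arXiv preprint.

\section{Main results}\label{mainr}

Let $0<\hbar\le1$, let $V\in C^1(\bR^d)$ be real with $L:=\Lip(\nabla V)<\infty$, and set
\[
\kappa:=\frac{1+L}2\le\lambda:=\frac{1+\max(4L^2,1)}2 .
\]
Here $\lambda$ is the exponent used in \cite{GP}. Since $V$ grows at most quadratically, $H$ is essentially self-adjoint on $C_c^\infty(\bR^d)$ \cite[Theorem X.38]{RS}. We write $U(t)=e^{-itH/\hbar}$. The flow $\Phi^t$ is global and preserves Lebesgue measure.

On $L^2(\bR^d,dy)$ we use the operators
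\[
p=-i\hbar\nabla_y,\qquad a=y+ip,\qquad \cN=|y|^2+|p|^2,\qquad \Omega_1=\{y_1,\dots,y_d,p_1,\dots,p_d\}.
\]
The Hermite functions $H_j$, $j\in\bN^d$, form the usual orthonormal eigenbasis of $\cN$. If $B$ is bounded and $O$ is one of these operators, $[O,B]$ is a continuous map from $\cS(\bR^d)$ to $\cS'(\bR^d)$.

We identify $z=(x,\xi)\in\bR^{2d}$ with $x+i\xi\in\bC^d$, and write $|z|_1=\sum_l(|x_l|+|\xi_l|)$. The coherent states $|z\ra(y)=(\pi\hbar)^{-d/4}e^{-|y-x|^2/2\hbar}e^{i\xi\cdot(y-x)/\hbar}$ satisfy
\begin{equation}\label{coh}
a_l|z\ra=z_l|z\ra,\qquad (2\pi\hbar)^{-d}\int|z\ra\la z|\,dz=I .
\end{equation}
The Wigner and Husimi functions of an operator $R$ with kernel $r$ are
\[
\Wi[R](x,\xi)=\frac1{(2\pi)^d}\int e^{-i\xi\cdot v}\,r(x+\tfrac\hbar2v,x-\tfrac\hbar2v)\,dv,\qquad
\Hu[R](z)=\frac{\la z|R|z\ra}{(2\pi\hbar)^d}.
\]
We abbreviate $\Hu[|\psi\ra\la\psi|]$ to $\Hu[\psi]$.

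Given a density matrix $R^{in}$, that is $R^{in}\ge0$ and $\Tr R^{in}=1$, let
\[
A=\sqrt{R^{in}},\qquad R(t)=U(t)R^{in}U(t)^*,\qquad \rho(t)=\Hu[R^{in}]\circ\Phi^{-t}.
\]
The definitions of $E_\hbar$ and $\MKd$ are recalled in Section \ref{semicw}. We estimate both at once, through
\[
\cE(t):=\max\Big(\sqrt2\,E_\hbar\big(\rho(t),R(t)\big),\ \MKd\big(\Hu[R(t)],\rho(t)\big)\Big).
\]

The first result concerns the Wigner function of $A$. For $u\in L^2(\bR^{2d})$ and $k\in\bZ^d$, set
\begin{gather*}
u_k(z)=\int_{[0,2\pi]^d}u(e^{i\theta_1}z_1,\dots,e^{i\theta_d}z_d)\,e^{ik\cdot\theta}d\theta,\\
\|u\|_{M,K,n}=\sup_{k,z}\ \sup_{|\alpha_1|,\dots,|\alpha_d|\le n}\ \prod_{l=1}^d(|z_l|^2+1)^M(|k_l|+d)^K\ \Big|\prod_{l=1}^d(\sqrt\hbar\,\partial_{x_l,\xi_l})^{\alpha_l}u_k(z)\Big|.
\end{gather*}

\begin{Thm}\label{main1}
Suppose that $\|\Wi[A]\|_{\frac34,2,1}\le(2\pi\hbar)^{-d/2}\mu$. Then, for all $t\in\bR$,
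\[
\cE(t)\le2\sqrt d\,e^{\kappa|t|}\sqrt{\hbar+\hbar\mu^2}.
\]
\end{Thm}

Theorem 2.1 of \cite{GP} assumes this bound for the larger norm $\|\cdot\|_{\frac34+\epsilon,\frac72+3\epsilon,3}$, together with a second bound involving a parameter $\nu$. Its rate is $\eta=\max(\sqrt\hbar,\sqrt\hbar\mu,\sqrt{\mu\nu})$. Thus the second hypothesis and the last term of the rate can both be dropped.

\begin{Thm}\label{main2}
Let $0<\epsilon<1$. Suppose that, for all $i,j\in\bN^d$ and $O\in\Omega_1$,
\begin{enumerate}
\item $|\la H_i,AH_j\ra|\le(2\pi\hbar)^{d/2}\mu'\prod_l(\hbar j_l+\frac12)^{-\frac34-\epsilon}(|i_l-j_l|+1)^{-2-\epsilon}$,
\item $|\la H_i,[O,A]H_j\ra|\le(2\pi\hbar)^{d/2}\nu'\prod_l(\hbar j_l+\frac12)^{-\frac12-\epsilon}(|i_l-j_l|+1)^{-1-\epsilon}$.
\end{enumerate}
Then, with $C_\epsilon=(210/\epsilon)^d$, for all $t\in\bR$,
\[
\cE(t)\le2\sqrt d\,e^{\kappa|t|}\sqrt{\hbar+C_\epsilon\nu'^2}\le2\sqrt d\,e^{\kappa|t|}\sqrt{\hbar+(C_\epsilon\mu'\nu')^2}.
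\]
\end{Thm}

Theorem 2.2 of \cite{GP} also assumes that $\mu'\nu'=o(1)$ as $\hbar\to0$, and its rate is $\eta=\max(\sqrt\hbar,\sqrt\hbar\mu',\sqrt{\mu'\nu'})$. Our bound has $\mu'\nu'$ in place of $\sqrt{\mu'\nu'}$. It therefore gives that rate on any range of $\hbar$ on which $\mu'\nu'$ is bounded; see also Remark \ref{range}.

\begin{Thm}\label{main3}
Let $F>0$ be a probability density on $\bR^{2d}$ with $C_F:=\int(1+2|z|_1)F(z)dz<\infty$, and let $T=\int|z\ra\la z|F(z)dz$. Suppose that
\begin{enumerate}
\item $AT^{-1/2}$ extends to a bounded operator $B$,
\item $\|B^*[O,B]\|\le\tau$ for all $O\in\Omega_1\cup\{\cN\}$.
\end{enumerate}
Then, for all $t\in\bR$,
\[
\cE(t)\le e^{\kappa|t|}\sqrt{4d\hbar+2C_F\tau}.
\]
\end{Thm}

This is Theorem 2.3 of \cite{GP}. We use hypothesis (2) only in the weak sense of quadratic forms: for $\phi\in\cS(\bR^d)$, the vector $B\phi$ lies in the form domain of $\cN$, and
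\begin{equation}\label{form}
|\la B\phi,OB\phi\ra-\la B\phi,BO\phi\ra|\le\tau\|\phi\|^2 .
\end{equation}

At $t=0$, our three theorems give the three items of \cite[Theorem 4.1]{GP}. Theorems 2.1 and 2.2 of \cite{GP} also have a conclusion in two weak distances $\delta_m$ and $d_m$, which are recalled in Appendix \ref{weak}. It is obtained by inserting the bounds above into the next statement.

\begin{Prop}\label{mainweak}
Let $m=2[d/4]+3$, suppose that $\Wi[R^{in}]\in L^1(\bR^{2d})$, and let $\cR(t)$ be the operator with Wigner function $\Wi[R^{in}]\circ\Phi^{-t}$. Then
\begin{align*}
2^{-d}d_m\big(R(t),\cR(t)\big)&\le\delta_m\big(\Wi[R(t)],\Wi[R^{in}]\circ\Phi^{-t}\big)\\
&\le\sqrt{2d}\,\cE(t)+\sqrt\hbar\Big(\frac{2d\gamma_d}{\sqrt\pi}+\sqrt2\,d\,e^{\kappa|t|}\|\Wi[R^{in}]\|_{L^1}\Big),
\end{align*}
where $\gamma_d$ is the Calder\'on--Vaillancourt constant in \eqref{cv}.
\end{Prop}

Our prefactors depend only on $d$, $\epsilon$ and the first moment of $F$. We have not tried to match their numerical values with those of \cite{GP}. The following two remarks are not used in the proofs.

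\begin{Rmk}\label{moments}
Let $d=1$ and $\epsilon\le\frac14$, and let $A$ be diagonal in the Hermite basis, with entries proportional to $(\hbar j+\frac12)^{-3/4-\epsilon}$. Then Theorem \ref{main2} applies with $\mu'=O(1)$ and $\nu'=O(\hbar)$, although $\Tr(\cN R^{in})=\infty$.
\end{Rmk}

\begin{Rmk}\label{range}
The bound on $E_\hbar$ with the rate $\sqrt{\mu'\nu'}$ has to be read asymptotically: no constant works for arbitrarily large $\mu'\nu'$. Take $d=\hbar=1$ and $\epsilon<\frac18$. Let $A$ be diagonal, with entries proportional to $(j+1)^{-3/4-\epsilon}$ for even $j\le n$, and zero otherwise. One can take $\mu'=O(1)$ and $\nu'=O(n^{1/4})$. Any coupling with $R^{in}$ is carried by even functions, for which $y$ and $p$ have mean zero. Hence $2E_\hbar^2\ge\Tr(\cN R^{in})$, which is of order $n^{1/2-2\epsilon}\gg n^{1/4}$.
\end{Rmk}

\section{Semiclassical Wasserstein and pure states}\label{semicw}

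For probability densities $f,g$ on $\bR^{2d}$, the number $\MKd(f,g)^2\in[0,\infty]$ is the infimum of the cost $\int|w-w'|^2\,d\pi$ over all measures $\pi$ with marginals $f$ and $g$.

\begin{Def}[\cite{GP17}]
A coupling of a probability density $f$ and a density matrix $R$ is a measurable family of operators $Q(z)\ge0$ with $\Tr Q(z)=f(z)$ a.e.\ and $\int Q(z)dz=R$. Its cost is
\[
\int\Tr\big(c_\hbar(z)Q(z)\big)dz,\qquad\text{where } c_\hbar(z)=\tfrac12\big(|y-x|^2+|p-\xi|^2\big).
\]
The infimum of this cost is $E_\hbar(f,R)^2\in[0,\infty]$.
\end{Def}

Here $\Tr(cQ)$ means $\sup_n\Tr(\min(c,n)Q)$. By monotone convergence, it commutes with averaging in $Q$. For $Q=|\psi\ra\la\psi|$ it is one half of the \emph{spread}
\[
S(\psi,z):=\|(y-x)\psi\|^2+\|(p-\xi)\psi\|^2\in[0,\infty].
\]
Throughout, a distribution that is not in $L^2$ has norm $+\infty$.

\begin{Lem}\label{ident}
For all $\psi\in L^2(\bR^d)$ and $z\in\bR^{2d}$,
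\begin{align}
S(\psi,z)&=\int|w-z|^2\,\Hu[\psi](w)\,dw-d\hbar\|\psi\|^2,\label{ida}\\
S(\psi,z)&=\|(a-z)\psi\|^2+d\hbar\|\psi\|^2.\label{idb}
\end{align}
\end{Lem}

\begin{proof}
By Plancherel's theorem, the two marginals of $\Hu[\psi]$ are the position and momentum densities of $\psi$, each convolved with the Gaussian $(\pi\hbar)^{-d/2}e^{-|\cdot|^2/\hbar}$. This Gaussian is centered and has second moment $d\hbar/2$, which gives \eqref{ida}.

Since $\|a\psi\|^2=2\hbar\sum_j(j_1+\dots+j_d)|\la H_j,\psi\ra|^2$, both sides of \eqref{idb} are finite exactly on the form domain of $\cN$. There we expand $\|(y-x)\psi+i(p-\xi)\psi\|^2$. The cross term is $\hbar\int(y-x)\cdot\nabla|\psi|^2dy=-d\hbar\|\psi\|^2$.
\end{proof}

\begin{Lem}\label{prop}
For all $\psi$, $z$ and $t$, one has $S(U(t)\psi,\Phi^t(z))\le e^{2\kappa|t|}S(\psi,z)$.
\end{Lem}

\begin{proof}
We may assume that $\alpha=\|(y-x)\psi\|$ and $\beta=\|(p-\xi)\psi\|$ are finite. Consider the two maps
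\[
(\psi,x,\xi)\mapsto(e^{-is|p|^2/2\hbar}\psi,\ x+s\xi,\ \xi),\qquad
(\psi,x,\xi)\mapsto(e^{-isV/\hbar}\psi,\ x,\ \xi-s\nabla V(x)).
\]
The first unitary conjugates $y$ into $y+sp$. So the first map preserves $\beta$ and increases $\alpha$ by at most $|s|\beta$. The second unitary conjugates $p$ into $p-s\nabla V(y)$. So the second map preserves $\alpha$ and increases $\beta$ by at most $|s|\,\|(\nabla V(y)-\nabla V(x))\psi\|\le L|s|\alpha$. Their composition therefore multiplies $S=\alpha^2+\beta^2$ by at most
\[
(1+|s|+s^2)(1+L|s|+L^2s^2).
\]

Apply this composition $n$ times with $s=t/n$, and let $n\to\infty$. The total factor tends to $e^{(1+L)|t|}$. The point tends to $\Phi^t(z)$, since it follows the symplectic Euler scheme of a Lipschitz vector field. The wave function tends to $U(t)\psi$ in $L^2$ by Trotter's formula, which holds whenever the sum of the two generators is essentially self-adjoint \cite[Theorem VIII.31]{RS}. Finally, $S$ is lower semicontinuous on $L^2\times\bR^{2d}$, by \eqref{ida} and Fatou's lemma.
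\end{proof}

\begin{Def}\label{defJ}
For a density matrix $R$, let $J(R)$ be the infimum of $\int\|(a-z)\psi_z\|^2dz$ over all measurable families $(\psi_z)_{z\in\bR^{2d}}$ in $L^2(\bR^d)$ such that $R=\int|\psi_z\ra\la\psi_z|\,dz$.
\end{Def}

\begin{Prop}\label{master}
For every density matrix $R^{in}$ and all $t\in\bR$,
\[
\cE(t)^2\le e^{2\kappa|t|}\big(2J(R^{in})+4d\hbar\big).
\]
\end{Prop}

\begin{proof}
Let $\phi$ be a unit vector, let $g=\Hu[\phi]$ and $\phi_t=U(t)\phi$, and let $z\in\bR^{2d}$. Two independent samples of $g$ have mean square distance twice the variance of $g$. Lemma \ref{ident} therefore gives
\begin{align*}
\int S(\phi,w)g(w)\,dw&=\iint|w-w'|^2g(w)g(w')\,dw\,dw'-d\hbar\\
&\le2\int|w-z|^2g(w)\,dw-d\hbar=2\|(a-z)\phi\|^2+3d\hbar .
\end{align*}
By Lemma \ref{prop} and the invariance of Lebesgue measure,
\begin{equation}\label{pure}
\int S(\phi_t,w)\,g(\Phi^{-t}w)\,dw\le e^{2\kappa|t|}\big(2\|(a-z)\phi\|^2+3d\hbar\big).
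\end{equation}
Consider the two product couplings
\[
Q(w)=g(\Phi^{-t}w)\,|\phi_t\ra\la\phi_t|,\qquad \pi(w,w')=g(\Phi^{-t}w)\,\Hu[\phi_t](w').
\]
The left side of \eqref{pure} is twice the cost of $Q$. By \eqref{ida}, it is also the cost of $\pi$ minus $d\hbar$.

Now let $R^{in}=\int|\psi_z\ra\la\psi_z|dz$. Form $Q$ and $\pi$ for $\phi=\psi_z/\|\psi_z\|$, and average them against the probability measure $\|\psi_z\|^2dz$. The objects $\rho(t)$, $R(t)$ and $\Hu[R(t)]$ are linear in $R^{in}$. Hence the first average couples $\rho(t)$ with $R(t)$, and the second couples $\rho(t)$ with $\Hu[R(t)]$. Their costs are the averages of the costs, so integrating \eqref{pure} proves the claim.
\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{proofs}

The three theorems are obtained by inserting the following bounds into Proposition \ref{master}.

\begin{Thm}\label{main}\leavevmode
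\begin{enumerate}[(I)]
\item Under the hypothesis of Theorem \ref{main1}, $J(R^{in})\le2d\hbar\mu^2$.
\item Under the hypotheses of Theorem \ref{main2}, $J(R^{in})\le2dC_\epsilon\nu'^2\le2d(C_\epsilon\mu'\nu')^2$.
\item Under the hypotheses of Theorem \ref{main3}, $J(R^{in})\le C_F\tau$.
\end{enumerate}
\end{Thm}

Items (I) and (II) use the following counterpart of \eqref{laf}.

\begin{Lem}\label{skew}
If $[O,A]$ is Hilbert--Schmidt for each $O\in\Omega_1$, then $J(R^{in})\le\sum_{O\in\Omega_1}\|[O,A]\|_2^2$.
\end{Lem}

\begin{proof}
By \eqref{coh}, the vectors $\psi_z=(2\pi\hbar)^{-d/2}A|z\ra$ decompose $A^2=R^{in}$, and
\[
\int\|(a_l-z_l)\psi_z\|^2dz=(2\pi\hbar)^{-d}\int\big\|[a_l,A]|z\ra\big\|^2dz=\|[a_l,A]\|_2^2 .
\]
The skew-adjoint and self-adjoint parts of $[a_l,A]$ are $[y_l,A]$ and $i[p_l,A]$. So the last quantity equals $\|[y_l,A]\|_2^2+\|[p_l,A]\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{main} item (III)}\label{sec3}

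Since $BT^{1/2}=A$, we have $R^{in}=BTB^*$. In other words, the vectors $\psi_z=\sqrt{F(z)}\,B|z\ra$ decompose $R^{in}$. The operator
\[
\cN_z:=\sum_l(a_l-z_l)^*(a_l-z_l)=\cN-2x\cdot y-2\xi\cdot p+|z|^2-d\hbar
\]
annihilates $\phi=|z\ra$. Hence, by \eqref{form},
\[
\|(a-z)B\phi\|^2=\la B\phi,\cN_zB\phi\ra-\la B\phi,B\cN_z\phi\ra\le(1+2|z|_1)\,\tau ,
\]
because the scalar term of $\cN_z$ cancels. Multiply by $F(z)$ and integrate. \qed

\section{Proof of Theorem \ref{main} item (II)}\label{sec2}

We have
\[
\hbar\sum_{j\ge0}(\hbar j+\tfrac12)^{-1-2\epsilon}\le2^{1+2\epsilon}+\frac{2^{2\epsilon}}{2\epsilon}\le\frac{10}\epsilon,\qquad
\sum_{k\in\bZ}(|k|+1)^{-2}=\frac{\pi^2}3-1<2.3 .
\]
Squaring hypothesis (2) and summing over $i$ and $j$ gives
\[
\|[O,A]\|_2^2\le(46\pi/\epsilon)^d\nu'^2\le C_\epsilon\nu'^2 .
\]
Lemma \ref{skew} now yields the first inequality.

The product in hypothesis (1) is at most $2^{d/4}$ times the product in (2). The same summation therefore gives $1=\|A\|_2^2\le(46\sqrt2\,\pi/\epsilon)^d\mu'^2\le C_\epsilon\mu'^2$, which yields the second inequality. \qed

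\section{Proof of Theorem \ref{main} item (I)}\label{sec1}

For a Hilbert--Schmidt operator $X$, the definition of $\Wi$ gives $\|X\|_2^2=(2\pi\hbar)^d\|\Wi[X]\|_{L^2}^2$ and, in the sense of distributions,
\begin{equation}\label{wigcom}
\Wi[[y_l,X]]=i\hbar\,\partial_{\xi_l}\Wi[X],\qquad \Wi[[p_l,X]]=-i\hbar\,\partial_{x_l}\Wi[X].
\end{equation}
With $u=\Wi[A]\in L^2$, Lemma \ref{skew} thus reads
\begin{equation}\label{h1}
J(R^{in})\le(2\pi\hbar)^d\hbar^2\|\nabla u\|_{L^2}^2 .
\end{equation}
The Fourier series $u=(2\pi)^{-d}\sum_ku_k$ converges in $L^2$, and $\int_{\bR^2}(1+|\zeta|^2)^{-3/2}d\zeta=2\pi$. So each of the $2d$ first derivatives of $u$ satisfies
\[
\sqrt\hbar\,\|\partial u\|_{L^2}\le(2\pi)^{-d}\sum_k\|\sqrt\hbar\,\partial u_k\|_{L^2}
\le\Big(\frac{2.3}{\sqrt{2\pi}}\Big)^d\|u\|_{\frac34,2,1}\le(2\pi\hbar)^{-d/2}\mu .
\]
Insert this into \eqref{h1}. \qed

\begin{Rmk}
By \eqref{h1}, the rate is $\sqrt\hbar$ whenever $(2\pi\hbar)^{d/2}\nabla\Wi[A]$ is bounded in $L^2$. For states with finite second moments this was observed in \cite{L}. It improves the unnumbered corollary in \cite[Section 2]{GP}, which has seven derivatives and the rate $\hbar^{1/4}$, provided the majorant there is square integrable. For large $d$ the radial majorant printed there is not, and we recover that corollary only with a product weight over the $d$ planes, as in $\|\cdot\|_{M,K,n}$.
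\end{Rmk}

\section{The case of $N$ particles}\label{npart}

Let $V$ be even, and let $V_N(x_1,\dots,x_N)=\frac1N\sum_{i<j}V(x_i-x_j)$. Denote by $\cE_N(t)$ the quantity $\cE(t)$ for the potential $V_N$ on $\bR^{Nd}$ and the initial state $(R^{in})^{\otimes N}$.

\begin{Thm}
For all $N\ge1$ and $t\in\bR$,
\[
\tfrac1N\cE_N(t)^2\le e^{2\kappa|t|}\big(2J(R^{in})+4d\hbar\big).
\]
In particular, the bounds of Theorems \ref{main1}, \ref{main2} and \ref{main3} hold for $\cE_N(t)/\sqrt N$.
\end{Thm}

\begin{proof}
Almost everywhere, $|\nabla^2V_N(v,v)|\le\frac LN\sum_{i<j}|v_i-v_j|^2\le L|v|^2$. Hence $\Lip(\nabla V_N)\le L$. If $(\psi_z)$ decomposes $R^{in}$, then the vectors $\psi_{z^1}\otimes\dots\otimes\psi_{z^N}$ decompose $(R^{in})^{\otimes N}$. Since $\int\|\psi_z\|^2dz=1$, this gives $J((R^{in})^{\otimes N})\le NJ(R^{in})$. Apply Proposition \ref{master} in dimension $Nd$.
\end{proof}

\appendix

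\section{Wasserstein distance and weak topologies}\label{weak}

We prove Proposition \ref{mainweak} by the smoothing argument of \cite{GJP,GP}, which we include for completeness. Set $|f|_n=\max_{|\alpha|,|\beta|\le n}\|\partial_x^\alpha\partial_\xi^\beta f\|_{L^\infty}$ and $\mathcal D_O=\frac1{i\hbar}[O,\cdot\,]$. The two weak distances are
\begin{align*}
\delta_m(\Wi[R],\Wi[R'])&=\sup\Big\{\Big|\int f\,(\Wi[R]-\Wi[R'])\Big|:\ |f|_m\le1\Big\},\\
d_m(R,R')&=\sup\Big\{|\Tr(X(R-R'))|:\ \max_{|\alpha|,|\beta|\le m}\|\mathcal D_p^\alpha\mathcal D_y^\beta X\|_1\le1\Big\},
\end{align*}
where $\|\cdot\|_1$ is the trace norm. For a density matrix $R$, the pairing $\int f\,\Wi[R]$ means $\Tr(\Op^W_\hbar(f)R)$, where $\Op^W_\hbar$ is the Weyl quantization.

We use the Calder\'on--Vaillancourt theorem in the following form: there is a constant $\gamma_d$ such that, for $\hbar\le1$,
\begin{equation}\label{cv}
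\|\Op^W_\hbar(f)\|\le\gamma_d\,|f|_{m-1}.
\end{equation}
For $\hbar=1$ this holds already with $[d/2]+1\le m-1$ derivatives in each of $x$ and $\xi$; see \cite{B} and its use in \cite[Appendix B]{GJP}. The general case follows by rescaling $\xi$.

\begin{proof}[Proof of Proposition \ref{mainweak}]
A trace class operator $X$ has Weyl symbol $f(z)=(2\pi\hbar)^d\Wi[X](z)=2^d\Tr(X\Pi_z)$, where $\Pi_z$ is the unitary reflection about $z$. By \eqref{wigcom}, every $X$ admissible for $d_m$ thus has $|f|_m\le2^d$. Moreover, $\Tr(XY)=\int f\,\Wi[Y]$ for every Hilbert--Schmidt operator $Y$. This proves the first inequality.

For the second, recall that $\Hu=G*\Wi$ with $G(w)=(\pi\hbar)^{-d}e^{-|w|^2/\hbar}$. One has $\int|w|_1G=2d\sqrt{\hbar/\pi}$ and $\int|w|G\le\sqrt{d\hbar}$. Let $|f|_m\le1$, so that $\Lip(f)\le\sqrt{2d}$, and let $f_t=f\circ\Phi^t$. Then
\begin{multline*}
\int f\,\big(\Wi[R(t)]-\Wi[R^{in}]\circ\Phi^{-t}\big)=\Tr\big(\Op^W_\hbar(f-G*f)R(t)\big)\\
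+\int f\,\big(\Hu[R(t)]-\rho(t)\big)+\int(G*f_t-f_t)\,\Wi[R^{in}].
\end{multline*}
Since $|f-G*f|_{m-1}\le\int|w|_1G$, the first term is at most $2d\gamma_d\sqrt{\hbar/\pi}$ in modulus, by \eqref{cv}. The second is at most $\sqrt{2d}\,\cE(t)$, by the Cauchy--Schwarz inequality applied to each coupling. For the third, the difference of two classical trajectories satisfies
\[
\Big|\frac d{dt}|z-z'|^2\Big|\le2(1+L)|x-x'||\xi-\xi'|\le2\kappa|z-z'|^2 .
\]
Hence $\Lip(f_t)\le\sqrt{2d}\,e^{\kappa|t|}$, and $\|G*f_t-f_t\|_{L^\infty}\le\sqrt2\,d\,e^{\kappa|t|}\sqrt\hbar$.
\end{proof}

If $\cR(t)$ is defined instead by $\Wi[\cR(t)]=\rho(t)$, as in \cite[Section 2]{GP}, the same proof bounds $d_m(R(t),\cR(t))$, and the third term is absent.

\end{document}
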